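\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\und}{\underline}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\sn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
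\renewcommand{\Im}{\operatorname{Im}}

\title{Global tame majorant analyticity and sharp smoothing for the Birkhoff map of the defocusing NLS equation on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Birkhoff map $\Phi$ of the defocusing cubic Schr\"odinger equation on the circle, and its inverse, are tame majorant analytic around every real potential, with no smallness assumption. The radius of convergence is measured in $\ell^q$, for any finite $q$, and is independent of the regularity. We also find the exact range of validity: for $\sigma\ge0$, the map $\Phi-\Id$ is (majorant) analytic from the Fourier--Lebesgue space $\ell^{p,s}$ to $\ell^{p,s+\sigma}$ if and only if $\sigma\le\min(1,2s)$, with $\sigma<2s$ when $p=\infty$. In particular $\Phi$ is a diffeomorphism of $\ell^p$ onto itself for all $1\le p<\infty$.

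The proof recovers $\Phi$ from the average of the Euler vector field over the torus action generated by the action variables.
\end{abstract}

\section{Introduction and statement of the main result}

\subsection{Introduction}
The defocusing cubic Schr\"odinger equation (dNLS)
\begin{equation}\label{nls}
\im\,\partial_t\varphi=-\partial_x^2\varphi+2|\varphi|^2\varphi,\qquad x\in\T=\R/\Z,
\end{equation}
can be solved by a change of variables. Gr\'ebert and Kappeler \cite{GK} constructed a canonical, real analytic diffeomorphism $\Phi$ of the $L^2$ phase space, the \emph{Birkhoff map}, which turns \eqref{nls} into a rotation of infinitely many complex coordinates.

Perturbation theory needs more than analyticity. Normal form algorithms act on one Taylor coefficient at a time, so the Taylor series should still converge when each coefficient is replaced by its modulus (\emph{majorant analyticity}). The resulting bounds should also be linear in the highest norm (\emph{tameness}); see \cite{BG}.

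Maspero \cite{M} obtained a Birkhoff map with both properties near the origin, and this was used in \cite{MP,GHHMP} to study small finite gap solutions of NLS on $\T^2$. His tame estimates hold in the spaces $\ell^{p,s}$ with $1\le p\le2$ and $s\ge1$, on a ball of $\ell^p$ with radius of order $2^{-s}$. He also showed that the nonlinear part of the map gains one derivative on a small ball of $\ell^{p,1}$.

In this paper we remove the smallness assumption, we make the domain independent of $s$, and we determine exactly which values of $p$ and $s$ and which gains of regularity are possible. The results concern the map of Gr\'ebert and Kappeler itself.

\subsection{Main result}
We treat $(\varphi,\bar\varphi)$ as independent functions
\[
\varphi_1=\sum_{j\in\Z}\xi_je^{-2\pi\im jx},\qquad \varphi_2=\sum_{j\in\Z}\eta_je^{2\pi\im jx},
\]
and regard $\zeta=(\xi,\eta)$ as one sequence indexed by $\cI=\Z\times\{1,2\}$. For $a\in\cI$ let $j(a)$ be its first entry. Put $\la j\ra=1+|j|$ and $\la a\ra=\la j(a)\ra$. For $1\le p\le\infty$ and $s\in\R$, the space $\ell^{p,s}_c$ is defined by the norm
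\[
\norm{\zeta}_{p,s}=\norm{(\la a\ra^s\zeta_a)_a}_{\ell^p(\cI)} ,
\]
and $\ell^{p,s}_r$ is its real subspace $\{\eta=\bar\xi\}$. We omit $s$ when it is zero. Moduli of sequences and matrices, and inequalities between them, are understood entry by entry.

By \cite[Theorem 20.2]{GK} (see also \cite[Theorem 2.1]{KST}), $\Phi:\ell^2_r\to\ell^2_r$ is a real analytic diffeomorphism which preserves $\Omega=\sum_j\di\xi_j\wedge\di\eta_j$. The actions $I_j=\Phi_{j,1}\Phi_{j,2}$ are conserved by \eqref{nls}, and the dNLS Hamiltonian is a function of them. We change the overall sign of the map of \cite{GK}, so that $\Phi(0)=0$ and $\di\Phi(0)=\Id$.

Let $F$ be real analytic near $\zeta$, with Taylor series $F(\zeta+\upsilon)=\sum_\gamma F_\gamma(\zeta)\upsilon^\gamma$, where $\gamma$ runs over the finitely supported multi-indices. Its \emph{majorant at $\zeta$} is
\[
\und F(\zeta;\upsilon)=\sum_\gamma|F_\gamma(\zeta)|\,\upsilon^\gamma,\qquad\upsilon\ge0 .
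\]
We call $F:\ell^{p,s}_r\to\ell^{p,s'}_r$ \emph{majorant analytic at $\zeta$} if, on a ball of $\ell^{p,s}$, this majorant is bounded in $\ell^{p,s'}$ and the Taylor series represents $F$. For $\zeta=0$ this is the notion used in \cite{KP,M}.

\begin{theorem}\label{main}
Let $2\le q<\infty$.
\begin{itemize}
\item[(i)] $\Phi$ extends to a real analytic diffeomorphism of $\ell^q_r$ onto itself.
\item[(ii)] For every $M\ge1$ there is $\rho=\rho(q,M)>0$ with the following property. Let $F=\Phi-\Id$ or $F=\Phi^{-1}-\Id$, and let $\zeta\in\ell^q_r$ with $\norm\zeta_q\le M$. The Taylor series of $F$ at $\zeta$ converges absolutely to $F$ on the ball of radius $\rho$ in $\ell^q_c$. Moreover, for all
\[
1\le p\le\infty,\qquad s\ge0,\qquad0\le\sigma\le\min(1,2s),
\]
and all $\upsilon\ge0$ with $\norm\upsilon_q\le\rho$,
\begin{equation}\label{tame}
\norm{\und F(\zeta;\upsilon)}_{p,s+\sigma}\le C\,\norm y_{q,\sigma/2}^2\,\norm y_{p,s},\qquad y=|\zeta|+\upsilon,
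\end{equation}
where $C=C(q,M,s,\sigma)$.
\end{itemize}
\end{theorem}

For $\zeta=0$ and $q=2$, the cases $\sigma=0$ and $\sigma=1$ of \eqref{tame} give items (iii) and (v) of \cite[Theorem 1.1]{M}; see Remark \ref{rem:const} for the constants. Here, however, $\zeta$ is arbitrarily large, and a single radius serves for all $p,s,\sigma$. Even the smoothing estimate only requires $\upsilon$ to be small in $\ell^q$. We do not try to optimize the dependence of $\rho$ and $C$ on $q$ and $M$.

The range of exponents cannot be enlarged, even if one asks only for ordinary analyticity near the origin.

\begin{theorem}\label{sharp}
Let $1\le p\le\infty$, $s\in\R$, $\sigma\ge0$, and let $F=\Phi-\Id$ or $F=\Phi^{-1}-\Id$. The following are equivalent.
\begin{itemize}
\item[(a)] $\sigma\le\min(1,2s)$, and $\sigma<2s$ if $p=\infty$.
\item[(b)] $F$ defines a map $\ell^{p,s}_r\to\ell^{p,s+\sigma}_r$ which is majorant analytic at every point.
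\item[(c)] Some holomorphic map from a neighborhood of $0$ in $\ell^{p,s}_c$ to $\ell^{p,s+\sigma}_c$ agrees with $F$ on the finitely supported real sequences.
\end{itemize}
In particular $\Phi$ is a real analytic diffeomorphism of $\ell^{p,s}_r$ onto itself whenever $s\ge0$ and $(p,s)\ne(\infty,0)$.
\end{theorem}

Weights of polynomial growth cannot be replaced in \eqref{tame} by Gevrey or analytic ones; see Remark \ref{rem:weights}. For the dynamics we obtain the following consequence, which needs no smallness and includes the Wiener algebra $\ell^1$.

\begin{corollary}\label{cor}
Let $q,p,s,\sigma$ be as in Theorem \ref{main}. Let $\zeta(t)$ be the Fourier coefficients of an $L^2$ solution of \eqref{nls} with $\norm{\zeta(0)}_q\le M$. Then
\[
\sup_{t\in\R}\big\|\,|\zeta(t)|-|\zeta(0)|\,\big\|_{p,s+\sigma}\le C(q,M,s,\sigma)\,\norm{\zeta(0)}^2_{q,\sigma/2}\norm{\zeta(0)}_{p,s}.
\]
\end{corollary}

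We now compare these results with earlier work. Majorant analytic Birkhoff maps were first obtained by Kuksin and Perelman \cite{KP} for KdV, by means of an infinite dimensional Vey theorem. The proof in \cite{M} is a tame version of their argument. Bambusi and Stolovitch \cite{BS} gave another approach, based on families of commuting vector fields. All these results are local near the origin.

For large potentials, the results we know of do not concern majorants. Kappeler, Schaad and Topalov \cite{KST} proved that $\Phi^{\pm1}-\Id$ maps $H^N$ to $H^{N+1}$ for integers $N\ge1$. Theorem \ref{sharp} shows that the true threshold for the gain of one derivative is $H^{1/2}$, and gives the optimal gain below it. Molnar \cite{Mo} bounded $\Phi^{\pm1}$ in $H^N$, for integer $N$, with constants depending on the $H^1$ norm. Kappeler and Montalto \cite{KMon} constructed tame canonical coordinates near finite gap tori, but these are not Birkhoff coordinates.

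Molnar \cite{Mo2} extended $\Phi$ to Fourier--Lebesgue spaces. For $2<q<\infty$ he showed that it is a diffeomorphism of $\ell^q_r$ onto an open dense subset of $\ell^q_r$; see the statement in the introduction of \cite{KM}. To our knowledge the surjectivity in Theorem \ref{main}(i) is new. Finally, Oh and Wang \cite{OW}, building on Killip, Vi\c san and Zhang \cite{KVZ}, obtained time-uniform bounds for \eqref{nls} in $\ell^{p,s}$ with $2\le p<\infty$, for $s=0$ and a limited range of $s>0$. Our Lemma \ref{lem:apriori} follows their idea.

\subsection{Scheme of the proof}
We do not construct $\Phi$ again. We show instead that it is the time one map of a vector field which can be computed from the actions alone.

The actions generate an action of the torus $\T^\Z$. Because of a reversibility symmetry, the average $Z$ of the Euler vector field over this action becomes the Euler vector field again in Birkhoff coordinates. Hence $\Phi$ is the map which linearizes $Z$, and such a map is the flow of a rescaling of $Z-\Id$. This last device is the standard one for Euler-like vector fields and equivariant Darboux theorems, see \cite{Me}. The use of torus actions to prove convergence of Birkhoff normal forms is due to Zung \cite{Z}. Only flows and averages occur, so no smallness is needed.

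The quantity we propagate is a bound on the row and column sums of the majorant of the differential. Controlling the transpose together with the differential is an idea of \cite{KP}, and summing the majorants of all the commuting fields appears in \cite{BS}. Translation invariance then turns this one bound into all the estimates \eqref{tame}. To verify the bound for dNLS, we expand the quasimomentum of the Lax operator in trees.

Section \ref{sec:abs} states the abstract theorem, which is proved in Appendix \ref{app:A}. Section \ref{sec:nls} applies it to dNLS. The estimate on the actions is proved in Appendix \ref{app:B}.

\section{A tame linearization theorem}\label{sec:abs}
From now on $2\le q<\infty$ is fixed, and constants may depend on it. Inside a majorant we always have $\upsilon\ge0$, and we write $y=|\zeta|+\upsilon$.

\subsection{Majorants}
Majorants of scalar and matrix valued functions are defined as above, with values in $[0,\infty]$. Thus $\und{\di F}(\zeta;\upsilon)$ is the matrix with entries $\partial_{\upsilon_b}\und{F_a}(\zeta;\upsilon)$. The majorant of a sum, product or integral is bounded, coefficient by coefficient, by the sum, product or integral of the majorants. If $G(\zeta+\upsilon)=G(\zeta)+w(\upsilon)$, then
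\begin{equation}\label{comp}
\und{F\circ G}(\zeta;\upsilon)\le\und F(G(\zeta);\und w(\upsilon)),\qquad \und w(\upsilon)\le\und{\di G}(\zeta;\upsilon)\,\upsilon .
\end{equation}
For a matrix $A$ on $\cI$ and $0\le\sigma\le1$, put
\[
\sn A_\sigma=\sup_a\,\la a\ra^\sigma\max\Big(\sum_b|A_{ab}|,\ \sum_b|A_{ba}|\Big).
\]
By Schur's test, $\sn A_0$ bounds the norm of $A$ on every $\ell^p$, $1\le p\le\infty$. Also
\begin{equation}\label{prod}
\sn{AB}_\sigma\le\max\big(\sn A_\sigma\sn B_0,\ \sn A_0\sn B_\sigma\big).
\end{equation}

\subsection{Admissible maps}
For $\theta\in\R^\Z$ let $\sR_\theta(\xi,\eta)=(e^{\im\theta_j}\xi_j,e^{-\im\theta_j}\eta_j)_j$. The translation $\tau_h$ is the rotation with $\theta_j=jh$. We consider real analytic maps $F:\ell^2_r\to\ell^2_r$ which vanish at $0$ and commute with all translations. For such maps we consider the estimate
\begin{equation}\label{S}
\sn{\und{\di F}(\zeta;\upsilon)}_\sigma\le C\norm y^2_{q,\sigma/2}\qquad\text{for }\zeta\in\ell^2_r,\ \norm\zeta_q\le M,\ \norm\upsilon_q\le\rho .
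\end{equation}

\begin{definition}
A family of such maps is \emph{admissible} if for every $M\ge1$ there is $\rho\in(0,1]$ such that \eqref{S} holds for all $\sigma\in[0,1]$, with $C=C(M,\sigma)$. The numbers $\rho$ and $C$ must be the same for all members of the family.
\end{definition}

\begin{lemma}\label{lem:tame}
Suppose that $F$ satisfies \eqref{S} for some $\sigma\in[0,1]$, and let either $s>0$ or $s=\sigma=0$. Then \eqref{tame} holds for $1\le p\le\infty$, $\zeta\in\ell^2_r$, $\norm\zeta_q\le M$ and $\norm\upsilon_q\le\rho/4$. Its constant depends only on $s$ and on the constants in \eqref{S}.
\end{lemma}

In particular the Taylor series at $\zeta$ of an admissible map defines a bounded holomorphic map on a ball of $\ell^q_c$, and also on a ball of $\ell^2_c$, whose radius depends only on $M$. By the identity theorem it agrees with $F$ at all points of $\ell^2_r$ in these balls.

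\subsection{The linearization theorem}
Let $\sS(\xi,\eta)=(\eta,\xi)$. The Hamiltonian vector field of a function $f$ is $(\im\partial_\eta f,-\im\partial_\xi f)$, so that $\sum\theta_l\xi_l\eta_l$ generates $\sR_{t\theta}$.

\begin{theorem}\label{abs}
Let $\Phi$ be a real analytic diffeomorphism of $\ell^2_r$ which preserves $\Omega$, with $\Phi(0)=0$ and $\di\Phi(0)=\Id$. Put $J_l=\Phi_{l,1}\Phi_{l,2}-\xi_l\eta_l$, and assume the following.
\begin{itemize}
\item[(H1)] $\Phi\circ\sS=\sS\circ\Phi$.
\item[(H2)] For every $M$ one has $\norm{\Phi^{\pm1}(\zeta)}_q\le C(M)\norm\zeta_q$ when $\zeta\in\ell^2_r$ and $\norm\zeta_q\le M$.
\item[(H3)] The Hamiltonian vector fields $X_\theta$ of $\sum_l\theta_lJ_l$, for $\theta\in[-\pi,\pi]^\Z$, form an admissible family.
\end{itemize}
Then $\Phi-\Id$ and $\Phi^{-1}-\Id$ are admissible.
\end{theorem}

Lemma \ref{lem:tame} and Theorem \ref{abs} are proved in Appendix \ref{app:A}.

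\section{Application to dNLS on $\T$}\label{sec:nls}

\begin{theorem}\label{thm:H}
The Birkhoff map of dNLS satisfies {\rm(H1)--(H3)} for every $2\le q<\infty$.
\end{theorem}

We first deduce the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{abs} and \ref{thm:H} and Lemma \ref{lem:tame}, item (ii) holds at all $\zeta\in\ell^2_r$. The Taylor series at these points define holomorphic maps on balls of $\ell^q_c$. Two of them agree on the intersection of their balls, because this intersection is convex and they agree on a dense subset of its real points. The radii are uniform on bounded subsets of $\ell^q$, so the balls cover $\ell^q_r$. Thus $\Phi$ and $\Phi^{-1}$ extend analytically to $\ell^q_r$, and by density the extensions are inverse to each other.

For $\zeta\in\ell^q_r$, the truncations $\zeta^N$ of $\zeta$ satisfy $|\zeta^N|\le|\zeta|$ and $F_\gamma(\zeta^N)\to F_\gamma(\zeta)$. Fatou's lemma gives \eqref{tame} at $\zeta$.
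\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z(t)=\Phi(\zeta(t))$. Since $|z(t)|=|z(0)|$,
\[
\big||\zeta(t)|-|\zeta(0)|\big|\le|(\Phi^{-1}-\Id)(z(t))|+|(\Phi-\Id)(\zeta(0))| .
\]
Apply \eqref{tame} with $\upsilon=0$ to both terms. By its case $\sigma=0$, the norms of $z(t)$ are bounded by constants times those of $\zeta(0)$.
\end{proof}

\begin{remark}\label{rem:const}
Let $F^n$ be the part of degree $n$ of $F$ at the origin. By \eqref{S} and homogeneity, $F^n=0$ for $n<3$ and
\[
\sn{\und{\di F^n}(0;\upsilon)}_\sigma\le C(\norm\upsilon_q/\rho)^{n-3}\norm\upsilon^2_{q,\sigma/2}.
\]
By translation invariance, each monomial of $F^n_a$ contains a factor $\upsilon_b$ with $\la a\ra\le n\la b\ra$. Hence
\[
\la a\ra^{s+\sigma}\und{F^n_a}\le n^{s+\sigma}\sum_b\min(\la a\ra,\la b\ra)^\sigma(\und{\di F^n})_{ab}\la b\ra^s\upsilon_b .
\]
Schur's test and $n\le3\cdot2^{n-3}$ give \eqref{tame} with $C=C(q,\sigma)3^s$, for $\zeta=0$ and $\norm\upsilon_q\le2^{-s-2}\rho$. The corresponding constant in \cite{M} is $C4^s$.
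\end{remark}

\subsection{Proof of Theorem \ref{thm:H}}
The Lax operator of dNLS is
\[
L(\zeta)=\im\begin{pmatrix}1&0\\0&-1\end{pmatrix}\partial_x+\begin{pmatrix}0&\varphi_1\\\varphi_2&0\end{pmatrix}.
\]
Let $\Delta(\mu;\zeta)$ be the trace of the monodromy matrix of $Lf=\pi\mu f$. It is entire on $\C\times\ell^2_c$, and it is bounded when $\Im\mu$ and $\zeta$ are bounded.

We use the following known facts for $\zeta\in\ell^2_r$. They are taken from \cite{GK}, and are summarized in \cite[Section 2]{KST} and \cite[Section 3]{KM}. The abelian integral of \cite{KM} is $-\im\pi\kappa$ in our notation. For \eqref{K} see \cite{KK,Ko}.
\begin{itemize}
\item[(F1)] The zeros of $\Delta^2-4$ are real and satisfy $\mu_l^-\le\mu^+_l<\mu_{l+1}^-$ and $\mu_l^\pm=l+o(1)$. The function $\Delta^2-4$ is a convergent product of the normalized factors $(\mu_l^+-\mu)(\mu_l^--\mu)$. In particular its modulus increases with $|\Im\mu|$. The gaps are $G_l=[\mu_l^-,\mu_l^+]$.
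\item[(F2)] The quasimomentum $\kappa(\mu;\zeta)$ is analytic in both variables off the gaps, with $\Delta=2\cos\pi\kappa$ and $\kappa(\mu;0)=\mu$. It is continuous up to each side of the real axis. On $\R$ the function $\Re\kappa$ is nondecreasing and equals $l$ on $G_l$, and $\kappa$ is real between the gaps. Moreover
\begin{equation}\label{K}
K(\mu;\zeta):=2\pi^2(\mu-\kappa)=\int_\R\frac{\di\nu(t)}{\mu-t},\qquad\nu(G_l)=I_l ,
\end{equation}
where $\nu$ is a finite positive measure with bounded density, carried by the gaps. Thus $I_l=\frac1{2\pi\im}\oint K\,\di\mu$ along a circuit around $G_l$.
\item[(F3)] The Dirichlet problem $f_1(0)=f_2(0)$, $f_1(1)=f_2(1)$ has one simple eigenvalue $\mu$ in each gap and no others. The argument of $\Phi_{l,1}$ is a sum of abelian integrals from the points $\mu_k^-$ to these eigenvalues. It lies in $\pi\Z$ if every Dirichlet eigenvalue is an endpoint of its gap.
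\end{itemize}

\paragraph{Verification of (H1).}
The map $(f_1,f_2)(x)\mapsto(f_2,f_1)(1-x)$ conjugates $L(\zeta)$ to $L(\sS\zeta)$, and it preserves the periodic, antiperiodic and Dirichlet conditions. Hence $I_l\circ\sS=I_l$. Since $\sS$ reverses $\Omega$, the flows $\phi^{t\theta}=\Phi^{-1}\sR_{t\theta}\Phi$ of the functions $\sum\theta_lI_l$, with $\theta$ bounded, satisfy $\sS\phi^\theta=\phi^{-\theta}\sS$.

Let $\mathrm{Fix}=\{\zeta\in\ell^2_r:\xi=\eta\}$. For $\zeta_0\in\mathrm{Fix}$ the reflection above sends each Dirichlet eigenfunction $f$ to $\pm f$, whence $f(1)=\pm f(0)$. By (F3), $\Phi(\zeta_0)\in\mathrm{Fix}$. For $\zeta=\phi^\theta\zeta_0$ we get
\[
\Phi(\sS\zeta)=\sR_{-\theta}\Phi(\zeta_0)=\sS\Phi(\zeta).
\]
By the inverse function theorem, $\Phi(\mathrm{Fix})$ contains a neighborhood of $0$ in $\mathrm{Fix}$. Every $z\in\ell^2_r$ is a rotation of $|z|\in\mathrm{Fix}$. So the points $\phi^\theta\zeta_0$ fill a neighborhood of $0$ in $\ell^2_r$, and (H1) follows by analyticity.

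\paragraph{The Riccati equation.}
Let $\mu\notin\Z$ and $\zeta\in\ell^2_c$, and suppose that $m\in\ell^1(\Z)$ solves
\begin{equation}\label{ric}
2\pi(\mu-k)m_k=\xi_k+\sum_{k_1,k_2}m_{k_1}m_{k_2}\eta_{k_1+k_2-k}.
\end{equation}
Then $m(x)=\sum m_ke^{-2\pi\im kx}$ solves $m'=-2\pi\im\mu m+\im\varphi_1+\im\varphi_2m^2$. Consequently $(m,1)\exp(\im\pi\mu x-\im\int_0^x\varphi_2m)$ is a Floquet solution of $Lf=\pi\mu f$, and $\Delta=2\cos(\pi\mu-\sum\eta_km_k)$.

We shall solve \eqref{ric} by contraction, continuously along the segment from $0$ to $\zeta$. For real $\zeta$, continuity then gives
\begin{equation}\label{Km}
K=2\pi\sum_k\eta_km_k ,
\end{equation}
provided $\mu$ stays off the gaps along the segment. This is the case if $\mu\notin\R$, and also if $\zeta$ is small and $\operatorname{dist}(\mu,\Z)\ge1/2$.

\paragraph{Verification of (H2).}
For an integer $H\ge1$ put
\[
\alpha_n(\xi)=\Big(\frac1H\sum_{nH\le k<(n+1)H}|\xi_k|^2\Big)^{1/2},\qquad[\xi]_H=\norm{\alpha(\xi)}_{\ell^q}.
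\]
Since $q\ge2$,
\begin{equation}\label{block}
H^{-1/2}\norm\xi_q\le[\xi]_H\le H^{-1/q}\norm\xi_q .
\end{equation}

\begin{lemma}\label{lem:apriori}
There are $\epsilon_0,C_0>0$, depending only on $q$, with the following property. If $\zeta=(\xi,\bar\xi)\in\ell^2_r$, $\Phi(\zeta)=(z,\bar z)$ and $[\xi]_H\le\epsilon_0$, then
\[
\sup_{t\in\R}|\Re\kappa(t)-t|\le16H,\qquad C_0^{-1}[\xi]_H\le[z]_H\le C_0[\xi]_H .
\]
\end{lemma}

\begin{proof}
Let $\alpha=\alpha(\xi)$ and $\beta=\alpha*\la\cdot\ra^{-1}$. By Young's inequality, $\norm\beta_\infty+\norm\beta_{3q/2}\le C[\xi]_H$. Let $\mu=x+\im H$ with $nH\le x<(n+1)H$. For $k$ in the block with index $n'$ we have $|\mu-k|\asymp H\la n-n'\ra$. The Cauchy--Schwarz inequality on each block gives, for all $c\in\Z$,
\[
\sum_k\frac{|\xi_k|}{|\mu-k|}\le C\beta_n,\qquad
\sum_k\frac{|\eta_{c-k}|}{|\mu-k|}\le C[\xi]_H,\qquad
\sum_k\frac{|\xi_k|^2+|\eta_k\eta_{c-k}|}{|\mu-k|}\le C[\xi]_H\beta_n .
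\]
For small $\epsilon_0$, the first two bounds show that \eqref{ric} is a contraction on a ball $\norm m_1\le C\beta_n$. Insert \eqref{ric} into \eqref{Km} and use the third bound. We get $|K(\mu)|\le1$ and
\begin{equation}\label{Kerr}
\Big|K(\mu)-\sum_k\frac{|\xi_k|^2}{\mu-k}\Big|\le C[\xi]_H\,\beta_n^3 .
\end{equation}

The function $f(t)=\Re\kappa(t)-t$ is bounded, by (F1) and (F2); let $A=\sup|f|$. By \eqref{K}, its Poisson integral is $-\Re K/2\pi^2$, which has modulus at most $1$ on the line $\Im\mu=H$. Suppose that $f(t_0)\ge A-1$. Since $f(t)+t$ is nondecreasing, $f\ge A-1-6H$ on $[t_0,t_0+6H]$. Seen from $t_0+3H+\im H$, this interval has harmonic measure larger than $3/4$. Hence $1\ge A/2-1-6H$, and $A\le16H$. If instead $f(t_0)\le1-A$, use the interval $[t_0-6H,t_0]$. This proves the first claim.

In particular $G_l\subset[l-16H,l+16H]$, and \eqref{K} gives
\[
-\Im K(nH+\im H)\asymp\sum_l\frac{H|z_l|^2}{(nH-l)^2+H^2}\asymp\big(\alpha(z)^2*\la\cdot\ra^{-2}\big)_n .
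\]
The $\ell^{q/2}$ norm in $n$ of the right side is comparable to $[z]_H^2$. In the same way, the imaginary part of the sum in \eqref{Kerr} has $\ell^{q/2}$ norm comparable to $[\xi]_H^2$. The error in \eqref{Kerr} has norm at most $C[\xi]_H\norm\beta^3_{3q/2}\le C[\xi]_H^4$. The second claim follows for small $\epsilon_0$.
\end{proof}

Given $M$, choose $H$ with $H^{-1/q}M\le\epsilon_0/(2C_0)$; we may assume $C_0\ge1$. If $\norm\xi_q\le M$, the lemma and \eqref{block} give $\norm z_q\le C_0H^{1/2}\norm\xi_q$.

Conversely, let $\norm z_q\le M$ and put $(\xi^t,\bar\xi^t)=\Phi^{-1}(tz,t\bar z)$ for $0\le t\le1$. The function $[\xi^t]_H$ is continuous and vanishes at $t=0$. By the lemma it is at most $\epsilon_0/2$ whenever it is at most $\epsilon_0$. So it stays below $\epsilon_0$, and the lemma gives $\norm{\xi^1}_q\le C_0H^{1/2}\norm z_q$. This proves (H2).

\paragraph{Verification of (H3).}
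The actions are spectral invariants, so $X_\theta$ commutes with translations. Up to factors $\pm\im$ and the exchange of $\xi$ and $\eta$, the matrix $\di X_\theta$ is the Hessian of $\sum\theta_lJ_l$, which is symmetric. Thus (H3) follows from the next proposition, which is proved in Appendix \ref{app:B}. This completes the proof of Theorem \ref{thm:H}.

\begin{proposition}\label{prop:hess}
For every $M\ge1$ there are $\rho,C>0$ such that, for $\zeta\in\ell^2_r$, $\norm\zeta_q\le M$, $\norm\upsilon_q\le\rho$, $\sigma\in[0,1]$ and $a\in\cI$,
\[
\la a\ra^\sigma\sum_{l\in\Z}\sum_{b\in\cI}\partial_a\partial_b\und{J_l}(\zeta;\upsilon)\le C\norm y^2_{q,\sigma/2}.
\]
\end{proposition}

\subsection{Proof of Theorem \ref{sharp}}
If (a) holds, then $\ell^{p,s}\subset\ell^{q,\sigma/2}$ for some finite $q\ge2$, and Theorem \ref{main} gives (b). A locally bounded map with holomorphic components is holomorphic, so (b) implies (c).

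Assume (c). The cubic part $F^3$ of $F$ at the origin then satisfies
\begin{equation}\label{cubicbd}
\norm{F^3(\zeta)}_{p,s+\sigma}\le C\norm\zeta^3_{p,s}
\end{equation}
for all finitely supported complex $\zeta$. Since $\Phi$ has no quadratic part, $F^3=\pm\Phi^3$. By \eqref{ric} and \eqref{Km}, the quartic part of $I_j$ is the residue at $\mu=j$ of
\[
\frac1{4\pi^2}\sum_{k,k_1,k_2}\frac{\eta_k\,\xi_{k_1}\xi_{k_2}\,\eta_{k_1+k_2-k}}{(\mu-k)(\mu-k_1)(\mu-k_2)} .
\]
It also equals $\eta_j\Phi^3_{j,1}+\xi_j\Phi^3_{j,2}$. Therefore
\begin{equation}\label{cubic}
\Phi^3_{j,1}=\frac1{4\pi^2}\sum_{k_1,k_2\ne j}\frac{\xi_{k_1}\xi_{k_2}\,\eta_{k_1+k_2-j}}{(k_1-j)(k_2-j)}\qquad\text{when }\xi_j=0 .
\end{equation}
We test \eqref{cubicbd} on the component $j=N\to\infty$. Let $e_k$ denote the unit vectors.
\begin{itemize}
\item For $\xi=e_{N+1}$ and $\eta=e_{N+2}$ we get $N^{s+\sigma}\le CN^{3s}$. Hence $\sigma\le2s$.
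\item For $\xi=e_0+N^{-s}e_{N+1}$ and $\eta=e_1$ we get $N^{s+\sigma}N^{-s-1}\le C$. Hence $\sigma\le1$.
\item For $p=\infty$ take $\xi=\eta=N^{-s}\sum_{N<k\le3N}e_k$. All terms in \eqref{cubic} are nonnegative, and those with $k_1,k_2\le2N$ give $N^{\sigma-2s}(\log N)^2\le C$. Hence $\sigma<2s$.
\end{itemize}
This proves (a).\qed

\begin{remark}\label{rem:weights}
Let $w$ be a symmetric weight. Suppose that $\norm{w\,\und F(0;\upsilon)}_p\le C\norm{w\upsilon}_p$ for all $\upsilon$ in some ball of $\ell^q$. Taking $\xi=\epsilon e_N$, $\eta=\epsilon e_{-N}$ and $j=3N$ in \eqref{cubic} gives $w_{3N}\le C'N^2w_N$. This fails for $w_j=\la j\ra^se^{c|j|^\delta}$ whenever $c,\delta>0$.

On the other hand, if $w$ is also submultiplicative, translation invariance gives $w\,\und F(0;\upsilon)\le\und F(0;w\upsilon)$. So the non-tame estimate of \cite[Theorem 1.2]{M} extends to all $p<\infty$.
\end{remark}

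\appendix
\section{Proof of the linearization theorem}\label{app:A}

\subsection{Properties of admissible maps}

\begin{proof}[Proof of Lemma \ref{lem:tame}]
If $s=\sigma=0$, apply Schur's test to
\[
\und F(\zeta;\upsilon)\le\int_0^1\und{\di F}(t\zeta;t\upsilon)\,y\,\di t .
\]

Let $s>0$. We use a telescoping sum, as in Meyer's proof of the paralinearization theorem \cite{Mey}. For $N=1,2,4,\dots$ let $P_N$ be the restriction to the indices with $N/2<\la a\ra\le N$, and put $\chi_{N,t}=\sum_{L<N}P_L+tP_N$. Then $F(\zeta)=\sum_N\int_0^1\di F(\chi_{N,t}\zeta)P_N\zeta\,\di t$. The partial sums are the values of $F$ at the truncations of $\zeta$, so their Taylor coefficients converge to those of $F$. Hence
\begin{equation}\label{tele}
\und F(\zeta;\upsilon)\le\sum_N\int_0^1\und{\di F}(\chi_{N,t}\zeta;\chi_{N,t}\upsilon)\,P_Ny\,\di t .
\end{equation}

Fix $N$ and $t$, and let $\zeta'=\chi_{N,t}\zeta$ and $\epsilon=\rho/(4M)$, where we may assume $\rho\le1\le M$. For $\upsilon'$ supported in $\{\la b\ra\le N\}$, translation invariance gives
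\[
e^{\pm\im j(a)h}F_a(\zeta'+\upsilon')=F_a\big(\zeta'+(\tau_h-\Id)\zeta'+\tau_h\upsilon'\big),
\]
with the sign determined by the second entry of $a$. Expand the right side at $\zeta'$. By \eqref{S} the series converges for complex $|h|\le\epsilon/N$ and $\norm{\upsilon'}_q\le\rho/4$, because
\[
|(\tau_h-\Id)\zeta'|\le2\epsilon|\zeta'|,\qquad|\tau_h\upsilon'|\le2|\upsilon'| .
\]
So the identity persists for these $h$. Choose $h=\pm\im\epsilon/N$ with the suitable sign and compare the coefficients in $\upsilon'$. For $\upsilon'=\chi_{N,t}\upsilon$ and $\la b\ra\le N$ we obtain
\[
\und{\di F}(\zeta';\upsilon')_{ab}\le2e^{-\epsilon|j(a)|/N}A_{ab},\qquad A=\und{\di F}(\zeta';2\epsilon|\zeta'|+2\upsilon') .
\]
By \eqref{S}, $\sn A_\sigma\le C\norm y^2_{q,\sigma/2}$. By Schur's test, $P_LAP_N$ has norm at most $2\min(L,N)^{-\sigma}\sn A_\sigma$ on $\ell^p$. Thus \eqref{tele} yields
\[
L^{s+\sigma}\norm{P_L\und F}_p\le C\norm y^2_{q,\sigma/2}\sum_N\Big(\frac LN\Big)^s\max\Big(1,\frac LN\Big)^\sigma e^{-\epsilon L/(2N)}\,N^s\norm{P_Ny}_p .
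\]
Since $s>0$, the kernel is summable over the dyadic ratios $L/N$. Young's inequality concludes the proof.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $F$ and $G$ range over admissible families, let $\theta,\theta'\in\R^\Z$, and let $0<t\le1$. Then the following maps form admissible families:
\[
F\pm G,\qquad\sR_\theta\circ F\circ\sR_{\theta'},\qquad t^{-2}F(t\,\cdot),\qquad F\circ(\sR_\theta+G),\qquad\cE F:\zeta\mapsto\di F(\zeta)\zeta .
\]
So does the average of a measurable admissible family over a probability space.
\end{lemma}

\begin{proof}
Only the last two maps in the list need an argument. Let $\zeta'=\sR_\theta\zeta+G(\zeta)$ and $\upsilon'=\upsilon+\und G(\zeta;\upsilon)-|G(\zeta)|$. By \eqref{comp} and \eqref{S}, $\norm{\upsilon'}_q\le C(M)\norm\upsilon_q$. Since $|\zeta'|+\upsilon'\le y+\und G(\zeta;\upsilon)$, Lemma \ref{lem:tame} with no gain of regularity gives
\[
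\norm{\zeta'}_q\le C(M),\qquad\norm{\,|\zeta'|+\upsilon'}_{q,\sigma/2}\le C(M,\sigma)\norm y_{q,\sigma/2}.
\]
The differential of $F\circ(\sR_\theta+G)$ is majorized by $\und{\di F}(\zeta';\upsilon')(\Id+\und{\di G}(\zeta;\upsilon))$. Now apply \eqref{S} and \eqref{prod}, after reducing $\rho$ by an amount independent of $\sigma$.

Next, $\di(\cE F)(\zeta)=\di F(\zeta)+\sum_c\zeta_c\partial_c\di F(\zeta)$. Majorants have nonnegative coefficients, so the last sum is majorized by
\[
\sum_cy_c\partial_{\upsilon_c}\und{\di F}(\zeta;\upsilon)\le\epsilon^{-1}\und{\di F}(\zeta;\upsilon+\epsilon y).
\]
Take $\epsilon=\rho/(2M+2)$ and $\norm\upsilon_q\le\rho/2$.
\end{proof}

\begin{lemma}\label{lem:flow}
Let $\{Y_t\}_{0\le t\le1}$ be admissible, with $Y_t(\zeta)$ continuous in $(t,\zeta)$. Suppose that its flow $\psi_t$ exists on $\ell^2_r$ for $0\le t\le1$, and that $\norm{\psi_t(\zeta)}_q\le C(M)\norm\zeta_q$ for $\norm\zeta_q\le M$. Then $\{\psi_t-\Id\}$ is admissible, with constants depending only on those in the hypotheses.
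\end{lemma}

\begin{proof}
Fix $\zeta$ with $\norm\zeta_q\le M$ and let $\zeta_t=\psi_t(\zeta)$. There are $\rho$ and $\Lambda$, depending on $M$, such that $\sn{\und{\di Y_t}(\zeta_t;\upsilon)}_0\le\Lambda$ for $\norm\upsilon_q\le\rho$. In particular $Y_t$ is holomorphic and $\Lambda$-Lipschitz on the ball of $\ell^2_c$ with center $\zeta_t$ and radius $\rho$. Hence the Picard iterates
\[
w^0_t=\upsilon,\qquad w_t^{n+1}=\upsilon+\int_0^t\big(Y_r(\zeta_r+w^n_r)-Y_r(\zeta_r)\big)\di r
\]
converge uniformly, on a small ball of $\ell^2_c$, to $w_t=\psi_t(\zeta+\upsilon)-\zeta_t$. Their majorants satisfy
\[
\und w^{n+1}_t\le\upsilon+\int_0^t\und{\di Y_r}(\zeta_r;\und w^n_r)\,\und w_r^n\,\di r .
\]
For $\norm\upsilon_q\le e^{-\Lambda}\rho$, induction gives $\norm{\und w^n_t}_q\le e^{\Lambda t}\norm\upsilon_q$. By Fatou's lemma the same bound holds for $\und w_t$.

The differential $\di\psi_t$ is the time ordered exponential of $\di Y_r\circ\psi_r$, and this matrix is majorized by $B_r=\und{\di Y_r}(\zeta_r;\und w_r)$. Note that $|\zeta_r|+\und w_r=\und{\psi_r}(\zeta;\upsilon)$. By \eqref{prod} and \eqref{S},
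\begin{equation}\label{dyson}
\sn{\und{\di(\psi_t-\Id)}(\zeta;\upsilon)}_\sigma\le e^\Lambda\sup_r\sn{B_r}_\sigma\le C\sup_r\norm{\und{\psi_r}(\zeta;\upsilon)}^2_{q,\sigma/2}.
\end{equation}
For $\sigma=0$ the right side is at most $C\norm y_q^2$. Moreover $\psi_t$ fixes $0$ and commutes with translations. So Lemma \ref{lem:tame} applies to $\psi_r-\Id$ with no gain of regularity, and it gives $\norm{\und{\psi_r}(\zeta;\upsilon)}_{q,\sigma/2}\le C\norm y_{q,\sigma/2}$. Inserting this into \eqref{dyson} proves \eqref{S} for every $\sigma$.
\end{proof}

\subsection{Proof of Theorem \ref{abs}}
Let $U=\Phi^{-1}$ and $\phi^\theta=U\circ\sR_\theta\circ\Phi$. Let $\di\theta$ be the normalized product measure on $[-\pi,\pi]^\Z$.

\smallskip
\emph{Step 1: the torus action.}
Since $\Phi$ is canonical, $\phi^{t\theta}$ is the flow of the Hamiltonian $\sum\theta_l(\xi_l\eta_l+J_l)$. Hence $\sR_{-t\theta}\phi^{t\theta}$ is the flow of $\sR_{-t\theta}\circ X_\theta\circ\sR_{t\theta}$. By (H2), (H3) and Lemmas \ref{lem:closed} and \ref{lem:flow}, the maps $F_\theta=\phi^\theta-\sR_\theta$, $\theta\in[-\pi,\pi]^\Z$, form an admissible family.

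\smallskip
\emph{Step 2: the averaged Euler field.}
Let $Z(\zeta)=\di U(z)z$, where $z=\Phi(\zeta)$. We claim that
\begin{equation}\label{avg}
Z(\zeta)=\int\di\phi^{-\theta}(\phi^\theta\zeta)\,\phi^\theta\zeta\,\di\theta .
\end{equation}
Put $W(z)=\di U(z)^{-1}U(z)$. The integrand in \eqref{avg} is $\di U(z)\sR_{-\theta}W(\sR_\theta z)$. So we have to prove that
\begin{equation}\label{avgW}
\int\sR_{-\theta}W(\sR_\theta z)\,\di\theta=z .
\end{equation}

Consider the one-form $\vartheta_z=\Omega(z,\cdot)$, which satisfies $\di\vartheta=2\Omega$. Since $U$ preserves $\Omega$, the form $U^*\vartheta-\vartheta$ is closed and equals $\Omega(W(z)-z,\cdot)$. Write it as $\di g$, with $g(0)=0$. From $\sS^*\vartheta=-\vartheta$ and (H1) we get $g\circ\sS=-g$.

The function $\bar g(z)=\int g(\sR_\theta z)\,\di\theta$ is therefore odd under $\sS$, and it is invariant under rotations. But for real $z$ the point $\sS z$ is a rotation of $z$. Hence $\bar g=0$. The orbits of the rotations are compact in $\ell^2_r$, so we may differentiate under the integral sign. This gives \eqref{avgW}.

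Substituting $\phi^{-\theta}=\sR_{-\theta}+F_{-\theta}$ in \eqref{avg}, we find
\[
Z-\Id=\int(\cE F_{-\theta}-F_{-\theta})\circ\phi^\theta\,\di\theta .
\]
By Lemma \ref{lem:closed}, $Z-\Id$ is admissible.

\smallskip
\emph{Step 3: linearization.}
Put $Y_t=t^{-2}(Z-\Id)(t\,\cdot)$ for $0<t\le1$, and $Y_0=0$. This family is admissible, and it is continuous at $t=0$ because $Z-\Id$ vanishes to third order at the origin. Put also $U_t=t^{-1}U(t\,\cdot)$ and $U_0=\Id$. Then
\[
\partial_tU_t(z)=t^{-2}\big(\di U(tz)\,tz-U(tz)\big)=Y_t(U_t(z)).
\]
Thus $U_t$ is the flow of $Y_t$, and $U_{1-t}\circ\Phi$ is the flow of $-Y_{1-t}$. By (H2), both satisfy the hypothesis of Lemma \ref{lem:flow}. At $t=1$ they equal $\Phi^{-1}$ and $\Phi$ respectively.\qed

\section{Proof of Proposition \ref{prop:hess}}\label{app:B}

\subsection{Expansion in trees}
Let $\operatorname{dist}(\mu,\Z)\ge1/2$. For small $\zeta\in\ell^2_c$, equation \eqref{ric} is a contraction in $\ell^1$. Iterating it and using \eqref{Km}, we obtain the Taylor series $K=\sum_{N\ge1}K^{(N)}$ at the origin, where
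\begin{equation}\label{tree}
K^{(N)}=(2\pi)^{2-2N}\sum_T\ \sum_{n=(n_e)}\ \prod_e\frac1{\mu-n_e}\prod_w\zeta_{a_w}.
\end{equation}
Here $T$ runs over the planar binary trees with $N$ leaves, completed by a root of degree one. There are at most $4^N$ of them. Each has $2N$ vertices $w$ and $2N-1$ edges $e$, and each edge has a label $n_e\in\Z$.

The factors $\zeta_{a_w}$ are as follows. A leaf carries $\xi_{k_w}$ and the root carries $\eta_{k_w}$, where $k_w$ is the label of the adjacent edge. An inner vertex carries $\eta_{k_w}$ with $k_w=n_{e'}+n_{e''}-n_e$, where $e',e'',e$ are its edges and $e$ points towards the root. We use two properties.
\begin{itemize}
\item[(T1)] $k_w=\sum_{e\ni w}\pm n_e$. This sum has at most three terms, and the signs add up to $1$.
\item[(T2)] For any vertex $v$, the numbers $k_w$ with $w\ne v$ determine $n$. To see this, solve (T1) successively, starting from the vertices farthest from $v$.
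\end{itemize}
All sums over $n$ will be estimated by H\"older's inequality in the following form. If $n\mapsto(u_i)_i$ and $n\mapsto(v_i)_i$ are injective maps into powers of $\Z$, and $f_i,g_i\ge0$, then
\begin{equation}\label{holder}
\sum_n\prod_if_i(u_i)\prod_ig_i(v_i)\le\prod_i\norm{f_i}_{r'}\prod_i\norm{g_i}_r,\qquad\frac1r+\frac1{r'}=1 .
\end{equation}

\subsection{A bound for a single action}
\begin{lemma}\label{lem:single}
For every $M\ge1$ there are $\rho,C>0$ such that, for $\zeta\in\ell^2_r$, $\norm\zeta_q\le M$, $\norm\upsilon_q\le\rho$ and all $l$ and $a$,
\[
\sum_b\partial_a\partial_b\und{J_l}(\zeta;\upsilon)\le\frac C{\la j(a)-l\ra}.
\]
\end{lemma}

\begin{proof}
Call a power series $f$ with nonnegative coefficients \emph{localized at $x\in\R$} if, on the set under consideration,
\[
\sum_a\partial_af\le C,\qquad\partial_af+\sum_b\partial_a\partial_bf\le\frac C{\la j(a)-x\ra},
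\]
with $C=C(M)$. By the chain rule this property passes to $h\circ f$, whenever $h$ is a power series in one variable with nonnegative coefficients and $h',h''$ are bounded on the range of $f$.

\smallskip
\emph{Step 1: $K$ far from the real axis.}
Let $|\Im\mu|=H\ge2$. The norm $g=\norm{(\mu-\cdot)^{-1}}_{q'}$ is at most $CH^{-1/q}$. Fix $H$ so large that $g(M+1)\le1/4$, and let $y\ge0$ with $\norm y_q\le M+1$.

Take one tree in \eqref{tree}, replace all factors by their moduli and $\zeta$ by $y$, and omit the factor at one vertex $v$. By (T2) and \eqref{holder} with $r=q$, the sum over $n$ is at most $(g\norm y_q)^{2N-1}$.

Next omit the factors at two vertices $u,v$, and impose $k_u=j$. By (T1), $|j-\mu|\le\sum_{e\ni u}|n_e-\mu|$. So we may replace one of the at most three denominators adjacent to $u$ by $|j-\mu|$. The labels of the other $2N-2$ edges determine $n$, and so do the $k_w$ with $w\ne u,v$. Hence the sum is at most $3(g\norm y_q)^{2N-2}/|j-\mu|$.

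Now sum over $u,v,T,N$. Since $K$ has no linear part, $\partial_a\und K\le\sum_by_b\partial_a\partial_b\und K$. We conclude that the majorant of $K(\mu;\cdot)$ at the origin is bounded, and localized at $\Re\mu$, on $\{\norm y_q\le M+1\}$.

\smallskip
\emph{Step 2: $\Delta$ near the real axis.}
On the lines $|\Im\mu|=H$, the function $\Delta=2\cos(\pi\mu-K/2\pi)$ is majorized by $2e^{\pi H}\exp\und K$. For $|\Im\mu|\le1$ we use Cauchy's formula
\[
\Delta(\mu;\cdot)=\frac1{2\pi\im}\int_{\partial\{|\Im\mu'|<H\}}\frac{e^{-(\mu'-\mu)^2}}{\mu'-\mu}\,\Delta(\mu';\cdot)\,\di\mu' .
\]
It shows that the majorant $\und\Delta_\mu(y)$ of $\Delta(\mu;\cdot)$ at the origin is bounded, and localized at $\Re\mu$, on the same set. Since $\Delta$ is entire, the function $\upsilon\mapsto\Delta(\mu;\zeta+\upsilon)-\Delta(\mu;\zeta)$ is majorized by
\[
f_\mu(\upsilon)=\und\Delta_\mu(|\zeta|+\upsilon)-\und\Delta_\mu(|\zeta|).
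\]
This series is localized at $\Re\mu$, and $f_\mu(\upsilon)\le C\norm\upsilon_q\le1/4$ if $\rho$ is small.

\smallskip
\emph{Step 3: the contour.}
Let $x_l^\pm$ be the real points where $\kappa(\cdot;\zeta)=l\pm1/2$. By Lemma \ref{lem:apriori} and \eqref{block}, $|x_l^\pm-l|\le C(M)$. Let $\Gamma_l$ be the boundary of the rectangle $[x_l^-,x_l^+]+\im[-1,1]$. It encloses $G_l$ and no other gap.

We claim that $|\Delta^2-4|\ge4$ on $\Gamma_l$. On the vertical sides this follows from (F1) and $\Delta(x_l^\pm)=0$. On the horizontal sides \eqref{K} gives $|\Im\kappa|\ge1$, so that $|\Delta^2-4|=4|\sin\pi\kappa|^2\ge4\sinh^2\pi$.

Consequently $|\Delta\pm2|\ge3/4$ on $\Gamma_l$. For $\mu\in\Gamma_l$ and $\upsilon$ small in $\ell^2_r$ we can therefore write
\[
K(\mu;\zeta+\upsilon)-K(\mu;\zeta)=h_\mu\big(\Delta(\mu;\zeta+\upsilon)-\Delta(\mu;\zeta)\big).
\]
Here $h_\mu$ is holomorphic on $\{|w|<3/4\}$, with $h_\mu(0)=0$ and $|h_\mu'(w)|=2\pi|4-(\Delta+w)^2|^{-1/2}$. This derivative is bounded by an absolute constant for $|w|\le1/2$. So the majorant $\und{h_\mu}$ has bounded first and second derivatives on $[0,1/4]$, and $\und{h_\mu}\circ f_\mu$ is localized at $\Re\mu$.

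Integrating over $\Gamma_l$, which has bounded length and lies within bounded distance of $l$, gives the claimed bound for $I_l$. It is obvious for $\xi_l\eta_l$.
\end{proof}

\subsection{Summation of the actions}
The bound of Lemma \ref{lem:single} is not summable in $l$, so we use it only for a bounded number of indices. Let $\delta>0$ and $D\ge1$ be constants depending on $M$, to be chosen below. Put
\[
B=\{k\in\Z:|\xi_k|>\delta\},
\]
so that $B$ has at most $(M/\delta)^q$ elements. Call $l$ \emph{bad} if $\operatorname{dist}(l,B)\le D$, and \emph{good} otherwise.

\paragraph{Bad indices.}
There are at most $C(M)$ of them. If $l$ is bad, pick $k\in B$ with $|k-l|\le D$. Then
\[
\frac{\la a\ra^\sigma}{\la j(a)-l\ra}\le\la l\ra^\sigma\le\frac{1+D}{\delta^2}\,\la k\ra^\sigma|\xi_k|^2\le C\norm y^2_{q,\sigma/2}.
\]
So Lemma \ref{lem:single} gives the required bound for the sum over the bad indices.

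\paragraph{Good indices.}
We show that for good $l$ the Taylor series of $J_l$ \emph{at the origin} converges at $y$, although $y$ is large. The part of degree $2N$ of this series, $N\ge2$, is the residue of $K^{(N)}$ at $\mu=l$.

The residue of $\prod_e(\mu-n_e)^{-1}$ vanishes unless $n_{e_0}=l$ for some edge $e_0$. Integrating over $|\mu-l|=1/2$, we see that it is at most $4^{2N}\prod_e\la n_e-l\ra^{-1}$ in modulus. Put $j=j(a)$. It follows that
\begin{equation}\label{goodsum}
\sum_{l\text{ good}}\sum_b\partial_a\partial_b\und{J_l}(0;y)\le\sum_{N\ge2}4^{3N}(2N)^3\max_{T,e_0,u,v}\Sigma,
\end{equation}
where $u\ne v$ are vertices of $T$ and
\[
\Sigma=\sum_{\substack{n:\ k_u=j\\ n_{e_0}\text{ good}}}\ \prod_{e\ne e_0}\frac1{\la d_e\ra}\prod_{w\ne u,v}y_{a_w},\qquad d_e=n_e-n_{e_0}.
\]
By (T1), $k_w-n_{e_0}=\sum_{e\ni w}\pm d_e$. Hence on the set $\{k_u=j\}$ the $2N-2$ numbers $d_e$, $e\ne e_0$, determine $n$. Moreover
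\[
k_w-j=\sum_{e\ne e_0}c^w_ed_e,\qquad\sum_e|c^w_e|\le6,
\]
with integers $c^w_e$ independent of $n$.

Since $N\ge2$, we can choose two further vertices $w_1,w_2\notin\{u,v\}$. Using $\la j\ra\le\la k_w\ra+|k_w-j|$ and $\sigma\le1$, we get
\[
\la j\ra^\sigma\le\la k_{w_1}\ra^{\sigma/2}\la k_{w_2}\ra^{\sigma/2}\Big(1+\sum_{w=w_1,w_2}\ \sum_{e\ne e_0}|c^w_e|\frac{\la d_e\ra}{\la k_w\ra}\Big).
\]
Thus $\la j\ra^\sigma\Sigma$ is bounded by at most $13$ sums of the same form as $\Sigma$, with two changes. The factors at $w_1$ and $w_2$ carry the weight $\la\cdot\ra^{\sigma/2}$. Also, at most one denominator $\la d_e\ra$ is replaced by $\la k_w\ra$, where $c^w_e\ne0$.

Because $c_e^w\ne0$, the arguments of the denominators still determine $n$. By (T2), so do the $k_w$ with $w\ne u,v$. We can therefore apply \eqref{holder}, and we take $r=2q$.

Before applying it, we extract a small factor from most of the leaves. Discard the leaves among $u,v,w_1,w_2$, and those adjacent to $e_0$ or to the replaced edge. At least $N-6$ leaves remain. For each remaining leaf $w$, with edge $e$, split the sum according to whether $k_w\in B$.
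\begin{itemize}
\item If $k_w\in B$, then $|d_e|>D$, because $k_w=n_e$ and $n_{e_0}$ is good.
\item If $k_w\notin B$, we use that the restriction of $|\xi|$ to $\Z\setminus B$ has $\ell^{2q}$ norm at most $\sqrt{\delta M}$.
\end{itemize}
In \eqref{holder}, each such pair $(e,w)$ therefore contributes at most
\[
\epsilon=(M+1)\Big(\sum_{|d|>D}\la d\ra^{-r'}\Big)^{1/r'}+\norm{\la\cdot\ra^{-1}}_{r'}\big(\sqrt{\delta M}+\rho\big).
\]
With $\Lambda=(M+1)\norm{\la\cdot\ra^{-1}}_{r'}$, and assuming $\epsilon\le1$, we obtain
\[
\la j\ra^\sigma\Sigma\le13\,\Lambda^{2N}\epsilon^{\max(N-6,0)}\norm y^2_{q,\sigma/2}.
\]
Choose $D$ large and $\delta,\rho$ small, so that $4^3\Lambda^2\epsilon\le1/2$. Then \eqref{goodsum} gives
\begin{equation}\label{goodfinal}
\la a\ra^\sigma\sum_{l\text{ good}}\sum_b\partial_a\partial_b\und{J_l}(0;y)\le C\norm y^2_{q,\sigma/2}.
\end{equation}

It remains to move the center of the expansion from $0$ to $\zeta$. By \eqref{goodfinal} with $\sigma=0$ and Schur's test, $\und{J_l}(0;y)\le C\norm y_2^2$ for good $l$. Hence the series at the origin defines a holomorphic function on the $\rho$-neighborhood of the segment $[0,\zeta]$ in $\ell^2_c$. On the real points of this convex set it agrees with the real analytic function $J_l$. Expanding it again at $\zeta$ shows that $\und{J_l}(\zeta;\upsilon)$ is bounded by $\und{J_l}(0;|\zeta|+\upsilon)$, coefficient by coefficient in $\upsilon$. So \eqref{goodfinal} bounds the sum over the good indices, and Proposition \ref{prop:hess} is proved.\qed

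\end{document}
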